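# Cholesteric Ground States in Presence of an Applied Field

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study a cholesteric liquid crystal in a uniform field within the three-dimensional Oseen–Frank theory. In 1968 de Gennes and Meyer described the unwinding of the cholesteric helix by means of a one-dimensional ansatz. We prove that the ansatz is exact, at every field strength, when the elastic constants satisfy $K_1\ge K_2$ and $K_3>6K_2/\pi^2$. The ground state is then the distorted helix below de Gennes' critical field, and is uniform above it. For $K_1\ge K_2$ and $K_3<K_2/4$ we show that Meyer's conical helix is the ground state in an explicit interval of fields, ending at his critical field. The proof adapts the potential and cost function method of surface superconductivity.

## 1. Introduction and Main Result

A cholesteric liquid crystal is a fluid of chiral molecules whose mean orientation winds along a helix. In 1968 de Gennes [dG] and Meyer [Me] predicted that an applied field distorts the helix and increases its pitch, until the pitch diverges at a critical field. The effect was soon observed [DLRV], and Dzyaloshinskii [Dz] had already found its counterpart in helical magnets. All these computations assume that the orientation depends on a single coordinate. Here we ask whether that assumption is correct.

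The Oseen–Frank energy of a sample $\Omega\subset\mathbb R^3$ in a field $He_z$ is

$$
\frac12\int_\Omega \Big\{K_1(\operatorname{div}n)^2+K_2(n\cdot\operatorname{curl}n+q)^2+K_3|n\times\operatorname{curl}n|^2-\chi_aH^2n_z^2\Big\}.
$$

The director $n$ belongs to $H^1(\Omega;\mathbb S^2)$, so point defects are allowed. The positive constants $K_1,K_2,K_3$ measure the resistance to splay, twist and bend, $q>0$ is the chirality, and $\chi_a>0$ is the anisotropy of the susceptibility. In most rod-like materials $K_2$ is the smallest elastic constant. The predictions of [dG, Me] are the following:

- below $H_{\rm c}=\frac\pi2q\sqrt{K_2/\chi_a}$ the ground state is a distorted helix with axis perpendicular to the field;
- above $H_{\rm c}$ it is the uniform, or *nematic*, state;
- if $K_3$ is small, a *conical* helix with axis parallel to the field intervenes, and the nematic state is reached only at $H_{\rm c}'=qK_2/\sqrt{K_3\chi_a}$.

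The ansatz is not obviously harmless, because chirality also rewards twisting in several directions at once. Cholesterics in a field support three-dimensional knotted solitons [TS]. In chiral magnets with a Zeeman term, skyrmion lattices can have lower energy than the helix [BH].

Existence and partial regularity of minimizers go back to [HKL]. Bedford [Be] proved global minimality of one-dimensional states in cells with frustrated boundary conditions, without field and for small chirality. The one-dimensional magnetic problem is analyzed in [MS]. The closest results known to us are the recent symmetry and uniqueness theorems for planar skyrmions [DMSS, Du, Li], which concern localized solitons on a uniform background. To our knowledge, it has remained open whether the distorted helix is a true ground state and whether $H_{\rm c}$ is the true critical field, even for $K_1=K_2=K_3$.

We measure lengths in units of $q^{-1}$ and energy densities in units of $K_2q^2$, and set

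$$
k_1=\frac{K_1}{K_2},\qquad k_3=\frac{K_3}{K_2},\qquad h=\frac Hq\sqrt{\frac{\chi_a}{K_2}} .
$$

The two critical fields become $h=\pi/2$ and $h=1/\sqrt{k_3}$. After subtracting the energy of the nematic state, the functional is $\mathcal E_\Omega[n]=\int_\Omega w[n]$, where

$$
w[n]=\frac{k_1}2(\operatorname{div}n)^2+\frac12(n\cdot\operatorname{curl}n)^2+n\cdot\operatorname{curl}n+\frac{k_3}2|n\times\operatorname{curl}n|^2+\frac{h^2}2(1-n_z^2). \tag{1.1}
$$

We denote by $E(\Omega)$ its infimum over $H^1(\Omega;\mathbb S^2)$.

We next describe the one-dimensional states. For $0<h\le\pi/2$, let $m\in[0,1)$ be the unique solution of

$$
\int_0^{\pi/2}\sqrt{m^2+h^2\sin^2\theta}\;\mathrm d\theta=\frac\pi2 . \tag{1.2}
$$

This condition selects the optimal pitch. If $h<\pi/2$, then $m>0$, and we let $\Theta$ solve $\Theta'=\sqrt{m^2+h^2\sin^2\Theta}$ with $\Theta(0)=0$. The *helices* are the maps

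$$
n(x)=\cos\Theta(\nu\cdot x-t_0)\,e_z+\sin\Theta(\nu\cdot x-t_0)\,\nu\times e_z, \tag{1.3}
$$

where $\nu$ is a horizontal unit vector and $t_0\in\mathbb R$. If $h=\pi/2$, then $m=0$, and (1.3) with $\Theta(t)=2\arctan e^{\pi t/2}$ defines the *walls*.

Finally, put $\lambda=h\sqrt{k_3}$. For $k_3<\lambda<1$, the *cones* are the maps

$$
n_x+in_y=\sin\theta_0\,e^{i(\lambda z/k_3+\phi_0)},\qquad n_z=\cos\theta_0,\qquad \sin^2\theta_0=\frac{k_3(1-\lambda)}{\lambda(1-k_3)}, \tag{1.4}
$$

with $\theta_0\in(0,\pi)$ and $\phi_0\in\mathbb R$.

**Assumption 1.1 (Splay constant).** We assume $k_1\ge1$.

**Assumption 1.2 (Regimes).** The pair $(k_3,h)$ lies in one of the regimes below. The table also defines a family of states $\mathcal M$ and a number $\mu\ge0$.

| Regime | Parameters | $\mathcal M$ | $2\mu$ |
|---|---|---|---|
| (H) | $0<h<\pi/2$, with $k_3>6/\pi^2$ or $h^2\le2k_3$ | helices | $m^2$ |
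| (N1) | $k_3>6/\pi^2$, $\;h\ge\pi/2$ | $\pm e_z$, and also walls if $h=\pi/2$ | $0$ |
| (C) | $k_3<1/4$, $\;4\sqrt{k_3}\le h<1/\sqrt{k_3}$ | cones | $(1-\lambda)^2/(1-k_3)$ |
| (N2) | $k_3<1/4$, $\;h\ge1/\sqrt{k_3}$ | $\pm e_z$ | $0$ |

In particular, every $h>0$ is covered when $K_2$ is the smallest elastic constant. We write $\mathcal B_\rho(x)$ for the ball of radius $\rho$ centered at $x$.

**Theorem 1.1 (Ground states).** *Let Assumptions 1.1 and 1.2 hold, and let $\Omega\subset\mathbb R^3$ be a bounded Lipschitz domain.*

*(a) As $R\to\infty$,*

$$
E(R\Omega)=-\mu|\Omega|R^3+\mathcal O(R^2).
$$

*(b) For all $\rho,\delta,M>0$ there is $C$ with the following property. If $R\ge1$ and $\mathcal E_{R\Omega}[n]\le-\mu|\Omega|R^3+MR^2$, then*

$$
\inf_{n_\star\in\mathcal M}\|n-n_\star\|_{L^2(\mathcal B_\rho(x))}\le\delta \tag{1.5}
$$

*for all $x\in R\Omega$ outside a set of measure at most $CR^2$.*

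*(c) If $n\in H^1_{\rm loc}(\mathbb R^3;\mathbb S^2)$ is periodic with respect to any lattice, then the mean of $w[n]$ over a cell is at least $-\mu$. Equality holds if and only if $n\in\mathcal M$.*

*(d) Every $n_\star\in\mathcal M$ is the unique minimizer of $\mathcal E_\Omega$ among the maps in $H^1(\Omega;\mathbb S^2)$ with the same boundary trace.*

**Remark 1.1 (Critical fields).** By (a), the ground state energy density is negative below $H_{\rm c}$ and zero from $H_{\rm c}$ on, if $k_3>6/\pi^2$. Since (1.1) is nondecreasing in $h$, the same holds with $H'_{\rm c}$ if $k_3<1/4$. The constant $6/\pi^2$ cannot be lowered below $4/\pi^2$. Indeed the cones have energy density $-(1-\lambda)^2/(2-2k_3)<0$, and for $k_3<4/\pi^2$ they exist at fields $h>\pi/2$.

**Remark 1.2 (Chiral magnets).** For $k_1=k_3=1$, the density (1.1) differs from

$$
\tfrac12|\nabla n|^2+n\cdot\operatorname{curl}n+\tfrac12h^2(1-n_z^2)
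$$

by the saddle-splay term $\frac12\operatorname{div}[(\operatorname{div}n)n-(n\cdot\nabla)n]$, which does not affect (c) or (d). These two statements therefore also hold for a bulk chiral ferromagnet without Zeeman term, for every easy-axis anisotropy. Statement (c) includes the planar model, by taking $n$ independent of $z$.

**Remark 1.3 (Regimes not covered).** We make no claim for $k_1<1$, or outside the table. In particular we do not locate the transition between helices and cones. Disclination lines have infinite Oseen–Frank energy and are outside the model.

A natural next step is to add a Zeeman term in Remark 1.2. The field $L$ of Lemma 2.1 is then no longer odd, and the topological charge enters the lower bound.

## 2. Proofs

We follow the scheme used by Correggi and Giacomelli [CG] for surface superconductivity. It comes from Correggi and Rougerie [CR] and from earlier work on rotating condensates, such as [CRY]. There, one splits off the energy of a one-dimensional profile. The remaining indefinite term is integrated by parts against a *potential function*, which produces a Jacobian. A pointwise inequality for a one-dimensional *cost function* then shows that the kinetic energy controls this Jacobian.

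Here the indefinite term is $n\cdot\operatorname{curl}n$. The axis and position of the helix are unknown, so the potential function has to depend on the polar angle of $n$ instead of a space variable. Two cost functions appear, and we prove their *positivity* in Section 2.1.

The *energy splitting* (Section 2.2) writes $w+\mu$ as a sum of nonnegative terms, a divergence and a weighted Jacobian. The last of these is also a divergence (Section 2.3). We then classify the *states of zero cost* (Section 2.4), and derive the *upper* and *lower bounds* (Sections 2.5 and 2.6).

Lower bounds by null Lagrangians are classical for liquid crystals [HKL, Lin], and null Lagrangians built from a radial profile are used for planar skyrmions in [DMSS]. The algebra of Section 2.2 is in the spirit of Terpstra's work [Te] on quadratic forms that are nonnegative on rank-one matrices. None of these results is needed below.

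### 2.1. Analysis of the 1D potential and cost functions

For $\theta\in[0,\pi]$ write $s=\sin\theta$, $c=\cos\theta$ and

$$
W(\theta)=\sqrt{2\mu+h^2s^2}.
$$

The potential function is

$$
G(\theta)=\begin{cases}\int_0^\theta(1-W)&\text{in (H)},\\ \theta-\frac\pi2(1-c)&\text{in (N1)},\\ \lambda sc&\text{in (C)},\\ sc&\text{in (N2)}.\end{cases}
$$

In every case $G$ is smooth on $[0,\pi]$, and

$$
G(0)=0,\qquad G(\pi-\theta)=-G(\theta). \tag{2.1}
$$

In (H), the second identity follows from the optimality condition (1.2). We set

$$
A=1-G',\qquad B=1-G\cot\theta,
$$

and define the cost functions

$$
\mathcal K_1=W^2-A^2,\qquad \mathcal K_2=W^2-B^2-\frac{G^2}{k_3}.
$$

**Proposition 2.1 (Positivity of the cost functions).** *The following holds on $(0,\pi)$.*

*(i) In (H), and in (N1) with $h=\pi/2$, we have $\mathcal K_1=0$ and $\mathcal K_2>0$.*

*(ii) In (C), we have $\mathcal K_1>0$ and $\mathcal K_2\ge0$, and $\mathcal K_2$ vanishes exactly where $s=\sin\theta_0$.*

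*(iii) In the remaining cases, both functions are positive.*

*Proof.* By (2.1) it suffices to consider $0<\theta\le\pi/2$.

(i) Here $G'=1-W$, so $\mathcal K_1=0$. Put $d=1-m\in(0,1]$. We first show that

$$
h^2\ge2d(1+m),\qquad h^2\ge dm+\frac{\pi^2}4d^2. \tag{2.2}
$$

Let $\langle\cdot\rangle$ denote the mean over $(0,\pi/2)$, so that $\langle W\rangle=1$. The first inequality follows from $1\le\langle W^2\rangle=m^2+h^2/2$.

For the second, let $v=m+\frac\pi2d\,s$, which has mean $1$. We have $m^2/v\le m$. Since $m+d=1$, convexity gives $1/v\le m+2d/(\pi s)$. By the Cauchy–Schwarz inequality,

$$
1\le\langle W^2/v\rangle\le m+h^2\Big(\frac m2+\frac{4d}{\pi^2}\Big).
$$

Subtract $m$ and multiply by $m+\pi^2d/4$. The claim follows because

$$
\Big(\frac m2+\frac{4d}{\pi^2}\Big)\Big(m+\frac{\pi^2d}4\Big)=\frac{m^2}2+\Big(\frac{\pi^2}8+\frac4{\pi^2}\Big)md+d^2\le(m+d)^2=1 .
$$

Next we show that

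$$
0\le G\le d\,sc . \tag{2.3}
$$

The function $G$ is concave and vanishes at $0$ and $\pi/2$, which gives the lower bound. The derivative of $d\,sc-G$ is $W-m-2ds^2$. This is a concave function of $s^2$ vanishing at $s=0$, so it is first nonnegative and then nonpositive. As $d\,sc-G$ vanishes at both endpoints, the upper bound follows.

Differentiation gives $B'=(W-B)\cot\theta+G$, and hence

$$
\big[s(W^2-B^2)\big]'=c(W-B)^2+2h^2s^2c-2sBG. \tag{2.4}
$$

By (2.3) we have $B\le1$, and the right side is at least $2(h^2-d)s^2c$. This is nonnegative by (2.2). Integrating from $0$, where $B$ is bounded, we obtain $B\le W$.

Let $\varepsilon=\min(k_3,1)$. Since $B\le W$, $W\ge m$ and $\varepsilon\le1$,

$$
B+\frac{1-W}\varepsilon\le W+\frac{1-W}\varepsilon\le m+\frac d\varepsilon .
$$

We combine this with (2.3), (2.4) and $(sG^2)'=cG^2+2sG(1-W)$ to get

$$
\Big[s\Big(W^2-B^2-\frac{G^2}\varepsilon\Big)\Big]'\ge\gamma\,s^2c,\qquad \gamma:=2h^2-2dm-\frac{3d^2}\varepsilon .
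$$

Therefore $\mathcal K_2\ge\gamma s^2/3$, and it remains to check that $\gamma>0$.

If $k_3>6/\pi^2$, this follows from the second inequality in (2.2). Otherwise $\varepsilon=k_3\ge h^2/2$ and $m>0$. The first inequality in (2.2) then gives $dm\le h^2/4$ and $d<h^2/2$, so that

$$
\gamma>\frac{3h^2}2-\frac{3h^4}{4k_3}\ge0 .
$$

(ii) In (C) we have $4k_3\le\lambda<1$. We also allow $\lambda=1$, which is (N2) with $h=1/\sqrt{k_3}$. Then

$$
W^2=\frac{(1-\lambda)^2}{1-k_3}+\frac{\lambda^2s^2}{k_3},\qquad A=1-\lambda+2\lambda s^2,\qquad B=1-\lambda+\lambda s^2,
$$

and thus

$$
\mathcal K_2=\frac{\big[\lambda(1-k_3)s^2-k_3(1-\lambda)\big]^2}{k_3(1-k_3)} .
$$

The function $\mathcal K_1$ is concave in $s^2$ and nonnegative at $s=0$. At $s=1$ it equals $P(\lambda)/[k_3(1-k_3)]$, where

$$
P(\lambda)=(\lambda-k_3)^2-k_3(1-k_3)\lambda(\lambda+2).
$$

The polynomial $P$ is convex, with $P(k_3)<0$ and $P(4k_3)=k_3^2(1-4k_3)^2>0$. Hence $P(\lambda)>0$ for $\lambda\ge4k_3$, and $\mathcal K_1>0$ for $0<s\le1$.

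(iii) The last computation, with $\lambda=1$, settles (N2) at $h=1/\sqrt{k_3}$. In (N1) and (N2) the function $G$ does not depend on $h$. Raising $h$ above the threshold therefore adds a positive multiple of $s^2$ to both cost functions. ∎

### 2.2. Energy splitting

Away from the poles $\pm e_z$, we use spherical coordinates $n=(s\cos\phi,s\sin\phi,c)$ on the target, and the positively oriented orthonormal frame

$$
e_\theta=\partial_\theta n,\qquad e_\phi=s^{-1}\partial_\phi n,\qquad n.
$$

Let $n$ be an $H^1_{\rm loc}$ map into $\mathbb S^2$. Almost everywhere on $\{n\ne\pm e_z\}$ we can write

$$
\nabla n=e_\theta\otimes a+e_\phi\otimes b
$$

with $a,b\in\mathbb R^3$. Formally $a=\nabla\theta$ and $b=s\nabla\phi$, but no lifting of $\phi$ is needed.

Subscripts $1,2,3$ denote components in the frame $(e_\theta,e_\phi,n)$. Then

$$
\operatorname{div}n=a_1+b_2,\qquad n\cdot\operatorname{curl}n=b_1-a_2,\qquad |n\times\operatorname{curl}n|^2=a_3^2+b_3^2. \tag{2.5}
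$$

The Jacobian vector $J=a\times b$ represents the pullback of the area form of $\mathbb S^2$. On $\{n=\pm e_z\}$ we have $\nabla n=0$ almost everywhere, and we set $J=0$.

Define

$$
\tilde a=(a_1,a_2,\sqrt{k_3}\,a_3),\qquad \tilde b=(b_1,b_2,\sqrt{k_3}\,b_3),
$$

$$
\alpha=\frac1W(0,A,0),\qquad \beta=\frac1W\Big(-B,0,\frac G{\sqrt{k_3}}\Big).
$$

The vectors $\alpha$ and $\beta$ are orthogonal, and

$$
1-|\alpha|^2=\mathcal K_1/W^2,\qquad 1-|\beta|^2=\mathcal K_2/W^2 .
$$

By Proposition 2.1, the quadratic form

$$
Q(v)=|v|^2-(\alpha\cdot v)^2-(\beta\cdot v)^2
$$

is therefore nonnegative. Its kernel is spanned by those of $\alpha,\beta$ that have unit length.

We define the reduced energy density $\mathcal R[n]\ge0$ by $\mathcal R=\mu$ on $\{n=\pm e_z\}$, and elsewhere by

$$
2\mathcal R=(k_1-1)(\operatorname{div}n)^2+(W-\alpha\cdot\tilde a-\beta\cdot\tilde b)^2+(\alpha\cdot\tilde b-\beta\cdot\tilde a)^2+Q(\tilde a)+Q(\tilde b). \tag{2.6}
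$$

We also define two maps from $\mathbb S^2$ to $\mathbb R^3$, both set equal to zero at the poles:

$$
\Gamma=G\,e_\phi,\qquad L=n-\frac A{W^2}\,(G\,e_\theta+B\,n).
$$

They are smooth off the poles. The map $\Gamma$ is Lipschitz because $G'$ and $G/s$ are bounded. The map $L$ is bounded because $|\alpha|,|\beta|\le1$.

Under $n\mapsto-n$, the quantities $e_\theta,A,B,W$ are unchanged and $G$ changes sign, by (2.1). Hence $L$ is *odd*.

**Lemma 2.1.** *Almost everywhere,*

$$
w[n]+\mu=\mathcal R[n]-\operatorname{div}\Gamma(n)+L(n)\cdot J. \tag{2.7}
$$

*Proof.* On $\{n=\pm e_z\}$ the gradients of $n$ and $\Gamma(n)$ vanish almost everywhere, so both sides equal $\mu$.

Elsewhere the chain rule applies. Since $\partial_\phi e_\phi=-(c\,e_\theta+s\,n)$,

$$
\operatorname{div}\Gamma(n)=G'a_2-G\cot\theta\;b_1-G\,b_3 .
$$

Together with (2.5) and $J_3=a_1b_2-a_2b_1$, this gives

$$
2\big(w+\mu+\operatorname{div}\Gamma(n)\big)=X+2J_3,
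$$

where

$$
X=(k_1-1)(\operatorname{div}n)^2+|\tilde a|^2+|\tilde b|^2+W^2-2W(\alpha\cdot\tilde a+\beta\cdot\tilde b).
$$

On the other hand, expanding the squares in (2.6) gives

$$
\mathcal R-\frac X2=(\alpha\cdot\tilde a)(\beta\cdot\tilde b)-(\alpha\cdot\tilde b)(\beta\cdot\tilde a)=\frac A{W^2}(GJ_1+BJ_3),
$$

with $J_1=a_2b_3-a_3b_2$. Eliminating $X$ yields (2.7). ∎

### 2.3. Integration by parts

The oddness of $L$ makes the last term of (2.7) a divergence, even when $n$ has point defects.

**Lemma 2.2.** *There is a vector field $Z[n]$, affine in $\nabla n$ with coefficients that are continuous functions of $n$, such that*

$$
w[n]+\mu=\mathcal R[n]+\operatorname{div}Z[n] \tag{2.8}
$$

*in the sense of distributions, for every $H^1_{\rm loc}$ map $n$ into $\mathbb S^2$. In particular, $|Z[n]|\le C(1+|\nabla n|)$.*

*Proof.* For $i\in\{x,y,z\}$, the component $L_i$ has mean zero on $\mathbb S^2$. Let $\psi_i$ be the solution of $\Delta_{\mathbb S^2}\psi_i=L_i$ with mean zero. Standard elliptic estimates and the embedding $W^{2,3}\subset C^1$ give

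$$
\|\psi_i\|_{C^1}\le C\|L_i\|_{L^3}. \tag{2.9}
$$

Thus $\omega_i=\star\,\mathrm d\psi_i$ is a continuous one-form, and $\mathrm d\omega_i$ is $L_i$ times the area form. Let $V_i$ be the vector field that represents the pullback $n^*\omega_i$. We claim that

$$
\operatorname{curl}V_i=L_i(n)\,J. \tag{2.10}
$$

Suppose first that $L$ is smooth, and extend $\omega_i$ to a smooth, compactly supported form on $\mathbb R^3$. The identity $\mathrm d(u^*\omega_i)=u^*\mathrm d\omega_i$ holds for smooth $\mathbb R^3$-valued maps $u$. By mollification it holds for all $\mathbb R^3$-valued $H^1_{\rm loc}$ maps. For $u=n$ it is (2.10).

In general, multiply $L$ by smooth even cutoffs that vanish near the poles and increase to $1$ elsewhere. The resulting maps are smooth and odd. By (2.9), the corresponding one-forms converge uniformly. The right sides of (2.10) converge in $L^1_{\rm loc}$ by dominated convergence. This proves the claim.

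Since $\operatorname{div}(V_i\times e_i)=e_i\cdot\operatorname{curl}V_i$, we may take

$$
Z[n]=-\Gamma(n)+\sum_iV_i\times e_i. \qquad ∎
$$

### 2.4. States of zero cost

**Lemma 2.3.** *Let $U$ be an open ball or $\mathbb R^3$, and let $n\in H^1_{\rm loc}(U;\mathbb S^2)$. Then $\mathcal R[n]=0$ almost everywhere if and only if $n$ is the restriction of an element of $\mathcal M$.*

*Proof.* Suppose that $\mathcal R[n]=0$. We treat the three cases of Proposition 2.1 in reverse order. Off the poles, the two cost functions cannot both be positive at a point where $\mathcal R=0$. Indeed (2.6) would then force $a=b=0$ and $W=0$.

*Case (iii).* We obtain $n=\pm e_z$ almost everywhere. An $H^1$ function with only two values is constant on a connected open set, so $n\in\mathcal M$.

*Case (ii).* Since $\mu>0$, the set $\{n=\pm e_z\}$ is null. Hence $s=\sin\theta_0$ almost everywhere, so $n_z$ is constant and $a=0$. Now $|\alpha|<1=|\beta|$, and (2.6) gives $\tilde b=W\beta$.

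At $s=\sin\theta_0$ we have $B=\lambda s^2/k_3$. Therefore

$$
b=-B\,e_\theta+\frac G{k_3}\,n=\frac{\lambda s}{k_3}(-s\,e_\theta+c\,n)=\frac{\lambda s}{k_3}\,e_z .
$$

It follows that $e^{-i\lambda z/k_3}(n_x+in_y)$ has zero gradient, so $n$ is a cone.

*Case (i).* Here $\alpha=(0,1,0)$ and $|\beta|<1$. The last two terms of (2.6) force $\tilde a$ and $\tilde b$ to be parallel to $\alpha$. The two preceding terms then give

$$
a=W(\theta)\,e_\phi,\qquad b=0\qquad\text{a.e. on }\{n\ne\pm e_z\}. \tag{2.11}
$$

In particular $n$ is Lipschitz. On each component $V$ of the open set $\{n\ne\pm e_z\}$, the vector $e_\phi$ is a constant $\nu$, and $\theta=\Theta(\nu\cdot x-t_0)$ for some $t_0$. By continuity, $V$ is open and closed in the convex set

$$
\{x\in U:\ 0<\Theta(\nu\cdot x-t_0)<\pi\},
$$

so it equals that set. If $h=\pi/2$, this set is all of $U$, and $n$ is a wall. If there is no component, $n$ is constant and equal to $\pm e_z$.

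Now let $h<\pi/2$. Then $\mu>0$, so the components cover $U$ up to a null set. Each is the intersection of $U$ with a slab of width $T=\Theta^{-1}(\pi)$.

Take $x_0\in U\cap\partial V$ and $r<T$ with $\mathcal B_{2r}(x_0)\subset U$. A component that meets $\mathcal B_r(x_0)$ fills at least a fixed fraction of $\mathcal B_{2r}(x_0)$, so only finitely many do. Since $V$ fills only half of each small ball around $x_0$, some other component $V'$ has $x_0$ on its boundary.

Near $x_0$ the sets $V$ and $V'$ are disjoint half-spaces, so they share a face. The angle $\theta$ has the same value, $0$ or $\pi$, on both sides of this face. Hence the direction associated with $V'$ is $-\nu$. Since

$$
\Theta(-t)=-\Theta(t),\qquad \Theta(2T-t)=2\pi-\Theta(t),
$$

the helix (1.3) that equals $n$ on $V$ also equals $n$ on $V'$. Repeating the argument across successive faces shows that $n$ is this helix on all of $U$.

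Conversely, helices and walls satisfy (2.11) and take the values $\pm e_z$ only on a null set. Cones satisfy $a=0$, $\tilde b=W\beta$ and $|\beta|=1$. All of them are divergence-free, so (2.6) vanishes. For the constants in $\mathcal M$ we have $\mathcal R=\mu=0$. ∎

### 2.5. Upper bound

From now on, constants may depend on $\Omega,k_1,k_3$ and $h$.

**Proposition 2.2 (Energy upper bound).** *We have $E(R\Omega)\le-\mu|\Omega|R^3+CR^2$.*

*Proof.* Take $n_\star\in\mathcal M$. It depends on one coordinate only, so $J=0$. By (2.7) and Lemma 2.3,

$$
w[n_\star]+\mu=-\operatorname{div}\Gamma(n_\star).
$$

Since $\Gamma$ is bounded, the divergence theorem gives the claim. ∎

### 2.6. Lower bound and completion of the proof

Let $\zeta$ be a Lipschitz function that vanishes on the boundary of a bounded domain on which $n$ is in $H^1$. Then

$$
\int\zeta^2|\nabla n|^2\le C\int\zeta^2(w[n]+1)+C\int|\nabla\zeta|^2. \tag{2.12}
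$$

To see this, apply the identity $\|\nabla u\|_2^2=\|\operatorname{div}u\|_2^2+\|\operatorname{curl}u\|_2^2$ to $u=\zeta n\in H^1_0$. Then use that $w+1$ dominates a positive multiple of $(\operatorname{div}n)^2+|\operatorname{curl}n|^2$.

**Proposition 2.3 (Energy lower bound).** *For $R\ge1$, let $S$ be the set of points of $R\Omega$ at distance less than $\pi/2$ from the boundary. For every $n\in H^1(R\Omega;\mathbb S^2)$,*

$$
\mathcal E_{R\Omega}[n]\ge-\mu|\Omega|R^3+\int_{R\Omega\setminus S}\mathcal R[n]-CR^2 .
$$

*Proof.* As in [CG], we avoid boundary terms by a partition of unity. Put

$$
\tau=\min\{\operatorname{dist}(\cdot,\partial(R\Omega)),\pi/2\},\qquad \zeta=\sin\tau\cos\tau .
$$

Since $Z\in L^2$ and $\operatorname{div}Z\in L^1$, we can test (2.8) with $\sin^2\tau$, whose gradient is bounded by $2\zeta$. This gives

$$
\int\sin^2\tau\,(w+\mu)\ge\int_{R\Omega\setminus S}\mathcal R-C\int_S\zeta\,(1+|\nabla n|).
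$$

Moreover, by $w+1\ge0$, $\mu\ge0$ and (2.12),

$$
\int\cos^2\tau\,(w+\mu)\ge\int\zeta^2(w+1)-|S|\ge\frac1C\int\zeta^2|\nabla n|^2-C|S| .
$$

Add the two inequalities, and use Young's inequality and $|S|\le CR^2$. ∎

*Proof of Theorem 1.1.* (a) This follows from Propositions 2.2 and 2.3, because $\mathcal R\ge0$.

(b) We claim that there is $\eta>0$ such that $\int_{\mathcal B_{\rho+1}(x)}\mathcal R[n]<\eta$ implies (1.5). Since $\mathcal M$ is invariant under translations, we may take $x=0$. If the claim fails, there are maps $n_j$ that violate (1.5) and satisfy $\int_{\mathcal B_{\rho+1}}\mathcal R[n_j]\to0$.

Choose a nonnegative $\zeta\in C_c^\infty(\mathcal B_{\rho+1})$ equal to $1$ on $\mathcal B_\rho$. Testing (2.8) with $\zeta^2$ and using (2.12), we get

$$
\int\zeta^2|\nabla n_j|^2\le C+C\int\zeta|\nabla n_j| .
$$

Hence a subsequence converges to some $n$, weakly in $H^1(\mathcal B_\rho)$, strongly in $L^2(\mathcal B_\rho)$ and almost everywhere. The quantities $\operatorname{div}n_j$, $n_j\cdot\operatorname{curl}n_j$, $n_j\times\operatorname{curl}n_j$ and $Z[n_j]$ then converge weakly in $L^2$ to those of $n$. So, for $0\le\varphi\in C_c^\infty(\mathcal B_\rho)$,

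$$
\int\varphi\,\mathcal R[n]=\int\big\{\varphi\,(w[n]+\mu)+\nabla\varphi\cdot Z[n]\big\}\le\liminf_{j\to\infty}\int\varphi\,\mathcal R[n_j]=0 .
$$

By Lemma 2.3, $n$ is the restriction of an element of $\mathcal M$. This contradicts the choice of $n_j$ and proves the claim.

Now let $n$ be as in (b). Proposition 2.3 gives $\int_{R\Omega\setminus S}\mathcal R[n]\le(M+C)R^2$. The points within distance $\rho+3$ of the boundary form a set of measure $\mathcal O(R^2)$. Among the other points, by the claim and Fubini's theorem, those where (1.5) fails have measure at most

$$
\eta^{-1}|\mathcal B_{\rho+1}|\,(M+C)R^2 .
$$

(c) The field $Z[n]$ is periodic, so its divergence has mean zero. By (2.8), the mean of $w[n]+\mu$ equals the mean of $\mathcal R[n]\ge0$. Lemma 2.3 gives the case of equality.

(d) Let $n$ have the same trace as $n_\star$, and extend it by $n_\star$ outside $\Omega$. Then $Z[n]-Z[n_\star]$ has compact support, and $\mathcal R[n_\star]=0$. Hence (2.8) gives

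$$
\mathcal E_\Omega[n]-\mathcal E_\Omega[n_\star]=\int_{\mathbb R^3}\mathcal R[n]\ge0 .
$$

If equality holds, then $n\in\mathcal M$ by Lemma 2.3. The elements of $\mathcal M$ are real analytic and $n=n_\star$ outside $\Omega$, so $n=n_\star$ everywhere. ∎
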